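\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mbox{\upshape C}\ensuremath{{}^*}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eb}{e_{\mathrm{Bott}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Half Turns and Quantization of the Sphere]{Half Turns and the Obstruction to Quantization of the Sphere}
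\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins proved that the parameter set of a second order strict deformation quantization of $S^2$ is disconnected, and that at order $n$ some Laurent polynomial in $\hbar$ is within $o(\hbar^{n-2})$ of the integers. I give a short proof of this theorem. The quantized coordinate functions can be corrected so that they almost satisfy the $\su(2)$ relations. The half turns about two axes then almost generate the quaternion group, and this forces the spin to be almost a half-integer.
\end{abstract}

\maketitle

\section{Introduction}
The spin of a quantum particle is an integer or half of one. Since the classical phase space of a spin is a symplectic sphere, this is a restriction on Planck's constant. For example, the Berezin-Toeplitz construction \cite{b-m-s} quantizes the unit sphere only when $2/\hbar$ is an integer. It is natural to ask whether every quantization of $S^2$ is restricted in a similar way.

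Some hypothesis is needed, because Li \cite{li} has quantized every almost Poisson manifold over a whole interval of values of $\hbar$. Rieffel \cite{rie} obtained an obstruction from rotational symmetry, and Fedosov \cite{fed} obtained one from an operator trace. Hawkins \cite[Thm.~6.2]{haw} showed that neither is necessary. If the quantum product can be expanded to second order in $\hbar$, then the set of values of $\hbar$ is disconnected, and each further order confines it more tightly.

His proof follows the Bott projection through six lemmas \cite[Lems.~5.1--5.5, 6.1]{haw}. The quantization is replaced by a unital one. The projection is lifted by functional calculus, and then repeatedly perturbed and corrected until its partial trace is nearly a scalar. Finally, an integer is found by counting the steps in a chain of spectral values.

The closest later work that I know of is by Ioos, Kazhdan, and Polterovich \cite[Thm.~1.2]{i-k-p}. They proved an integrality theorem for matrices of norm about $k/2$ which satisfy the $\su(2)$ relations up to $O(1/k)$. Their proof also follows a chain, from the highest eigenvalue to the lowest, with an error estimate at each step. Hawkins' theorem allows arbitrary \cs-algebras and an error which is merely $o(1)$.

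The proof given here has two lemmas, and uses no projections, no change of quantization, and no chain of eigenvalues. The idea is as follows. If $J_1,J_2,J_3$ are self-adjoint generators of $\su(2)$, then the half turns $V=e^{i\pi J_3}$ and $W=e^{i\pi J_1}$ satisfy
\begin{equation}
\label{quaternion}
VWV^{-1}=W^{-1},\qquad WVW^{-1}=V^{-1}.
\end{equation}
This is a classical presentation of the quaternion group. By the first relation, $W$ commutes with $V^2$, and by the second, it conjugates $V^2$ to $V^{-2}$. So $V^4=1$, which says that $\Spec J_3\subset\frac12\Z$. This argument takes a fixed number of steps and only multiplies unitaries. It therefore tolerates a small error in the commutation relations, however large the generators are.

Several ingredients come from earlier work. Removing an error order by order with the Poisson equation is Hawkins' idea \cite[Lem.~6.1]{haw}. Here it is applied to the coordinate functions, where it amounts to an explicit case of Whitehead's lemma. The highest weight estimate in the second half of Lemma~\ref{Spin} is essentially the first step of the proof in \cite{i-k-p}. Charles and Polterovich \cite{c-p} have exponentiated approximate commutation relations in order to construct asymptotic representations of Hamiltonian groups, and \eqref{Egorov} below is an elementary form of their Egorov estimate. What I add is the use of \eqref{quaternion}, and the direct reduction of the theorem to it.

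In Section~\ref{Definitions}, I recall the definition of an order $n$ quantization. Section~\ref{General} contains the integrality lemma, which holds in any \cs-algebra. In Section~\ref{Obstruction}, I correct the coordinates and prove the main result, Theorem~\ref{Main}. I then identify its Laurent polynomial with Hawkins' and with the characteristic class. Section~\ref{Remarks} shows that one of the hypotheses can be dropped at second order.

\subsection{Notation}
The symbols $o(\hbar^n)$ and $O(\hbar^n)$ refer to norms as $\hbar\to0$ through the nonzero values of the parameter.

Repeated indices are summed from $1$ to $3$. For triples of elements of an algebra, $X\cdot Y:=X_kY_k$ and $(X\times Y)_k:=\epsilon_{klp}X_lY_p$. In particular,
\[
X\times X=\bigl([X_2,X_3],[X_3,X_1],[X_1,X_2]\bigr).
\]
The norm of a triple is the largest of the norms of its components.

The coordinates $x=(x_1,x_2,x_3)$ on the unit sphere have the Poisson brackets $\{x_k,x_l\}=\epsilon_{klp}x_p$. The operators $L_k:=\{x_k,\,\cdot\,\}$ generate the rotations, and $\Delta:=-L\cdot L$ is the Laplacian.

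\section{Definitions}
\label{Definitions}
Let $\A_0\subseteq\C^\infty(S^2)$ be a ${}^*$-subalgebra which is closed under the Poisson bracket and contains the coordinates $x_k$, and hence also $1=x\cdot x$. (Smoothness is no restriction, because $\A_0$ is closed under each $L_k$.) Let $n\geq2$. Every order $n$ quantization of $\A_0$ in the sense of \cite{haw} satisfies the following definition.

\begin{definition}
An \emph{order $n$ strict deformation quantization} $(I,A,Q)$ of $\A_0$ is a continuous field $A$ of \cs-algebras over a locally compact set $I\subseteq\R$, together with a ${}^*$-linear map $Q$ from $\A_0$ to the continuous sections of $A$. It is required that $0$ is a nonisolated point of $I$, that $A_0=\C(S^2)$ and $Q_0(f)=f$, and that
\begin{equation}
\label{product}
Q(f)Q(g)=Q(fg)+\sum_{m=1}^n(i\hbar)^m Q(C_m(f,g))+o(\hbar^n)
\end{equation}
for some bilinear maps $C_m:\A_0\times\A_0\to\A_0$ with $C_1(f,g)-C_1(g,f)=\{f,g\}$. The quantization is \emph{unital} if every $A_\hbar$ and every $Q_\hbar$ is unital.
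\end{definition}

Consider the families $a(\hbar)\in A_\hbar$ of the form
\begin{equation}
\label{expansion}
a=Q(a_0)+\hbar Q(a_1)+\dots+\hbar^nQ(a_n)+o(\hbar^n),\qquad a_m\in\A_0 .
\end{equation}
Let $\RR$ be the set of these families modulo those which are $o(\hbar^n)$. By \eqref{product}, this is an associative ${}^*$-algebra over $\co[\hbar]$, in which $\hbar^{n+1}=0$. Because $\norm{Q_\hbar(f)}\to\norm f$, the coefficients $a_m$ are unique. In particular, they are real if and only if $a$ is self-adjoint in $\RR$. The only rules that I will need for computing in $\RR$ are
\begin{equation}
\label{rules}
ab\equiv Q(a_0b_0)\pmod{\hbar},\qquad
[a,b]\equiv i\hbar\,Q(\{a_0,b_0\})\pmod{\hbar^2}.
\end{equation}

The algebra $\RR$ has a unit, even when the quantization is not unital. Indeed, the $\co[\hbar]$-linear map $a\mapsto a-Q(1)a$ sends $\RR$ into $\hbar\RR$, so its $(n+1)$-th power is zero. This says that $u:=1-(1-Q(1))^{n+1}$, which is a polynomial in $Q(1)$ without constant term, is a left unit. It is self-adjoint, so it is a unit, and $u_0=1$.

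\section{A General Result}
\label{General}
In the spin $j$ representation of $\su(2)$, the Casimir operator is $\kappa=j(j+1)$, so $\sqrt{1+4\kappa}=2j+1$ is an integer. This lemma shows that the conclusion is stable.

\begin{lem}
\label{Spin}
Let $J$ be a triple of self-adjoint elements of a \cs-algebra, with $J_3\neq0$. If $\kappa,\delta\geq0$ are numbers such that
\[
\norm{J\times J-iJ}\leq\delta
\quad\text{and}\quad
\norm{(J\cdot J)J_3-\kappa J_3}\leq\delta\norm{J_3},
\]
then $\dist(\sqrt{1+4\kappa},\Z)\leq32\delta$.
\end{lem}
\begin{proof}
We may adjoin a unit and assume that $\delta\leq1$. Changing the signs of both $J_2$ and $J_3$ preserves the hypotheses, so we may also assume that $j:=\norm{J_3}\in\Spec J_3$. Let $J_+:=J_1+iJ_2$ and $E:=[J_3,J_+]-J_+$. Then $\norm E\leq2\delta$.

\emph{First, $2j$ is close to an integer.} Let $V:=e^{i\pi J_3}$ and $W:=e^{i\pi J_1}$. Integrating
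\[
\frac{d}{ds}\left(e^{-is}e^{isJ_3}J_+e^{-isJ_3}\right)=ie^{-is}e^{isJ_3}Ee^{-isJ_3}
\]
from $0$ to $\pi$ gives
\begin{equation}
\label{Egorov}
\norm{VJ_+V^{-1}+J_+}\leq2\pi\delta .
\end{equation}
Taking real and imaginary parts, the same bound holds with $J_1$ or $J_2$ in place of $J_+$. By cyclic symmetry, $\norm{WJ_3W^{-1}+J_3}\leq2\pi\delta$ as well. For self-adjoint $a$ and $b$ we have $\norm{e^{ia}-e^{ib}}\leq\norm{a-b}$ (differentiate $e^{isa}e^{-isb}$). So, with $\eta:=2\pi^2\delta$,
\[
\norm{VWV^{-1}-W^{-1}}\leq\eta,\qquad \norm{WVW^{-1}-V^{-1}}\leq\eta .
\]
Using the first inequality twice gives $\norm{V^2WV^{-2}-W}\leq2\eta$, or equivalently $\norm{WV^2W^{-1}-V^2}\leq2\eta$. The second gives $\norm{WV^2W^{-1}-V^{-2}}\leq2\eta$. Therefore
\[
4\dist(2j,\Z)\leq\abs{e^{4\pi ij}-1}\leq\norm{V^4-1}\leq4\eta\leq80\delta .
\]

\emph{Second, $2j+1$ is close to $\sqrt{1+4\kappa}$.} Evaluation at $j\in\Spec J_3$ extends to a state, whose GNS representation has a unit vector $\xi$ with $J_3\xi=j\xi$. Since $(j+1-J_3)J_+\xi=-E\xi$ and $j+1-J_3\geq1$, we have $\norm{J_+\xi}\leq2\delta$. The first hypothesis shows that $J\cdot J$ is within $\delta$ of $J_+^*J_++J_3^2+J_3$. The second, applied to $\xi$, shows that $\norm{(J\cdot J-\kappa)\xi}\leq\delta$. Taking expectation values in $\xi$,
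\[
\abs{\kappa-j(j+1)}\leq2\delta+4\delta^2\leq6\delta .
\]
So the squares of $\sqrt{1+4\kappa}$ and $2j+1$ differ by at most $24\delta$. Both numbers are at least $1$, so they differ by at most $12\delta$.
\end{proof}

\section{The Obstruction}
\label{Obstruction}
Throughout this section, $(I,A,Q)$ is an order $n\geq2$ strict deformation quantization of $\A_0$, and, as in \cite{haw},
\begin{equation}
\label{Poisson}
\Delta f\in\A_0\implies f\in\A_0 .
\end{equation}
The first step is to show that the relations of Madore's fuzzy sphere \cite{mad} can be solved exactly in $\RR$.

\begin{lem}
\label{Coordinates}
There exist a self-adjoint triple $X\equiv Q(x)\pmod\hbar$ in $\RR$ and a real polynomial $\lambda=\hbar+O(\hbar^2)$ such that
\begin{equation}
\label{fuzzy}
X\cdot X=u,\qquad X\times X=i\lambda X .
\end{equation}
\end{lem}
\begin{proof}
Suppose that for some $1\leq m\leq n$,
\begin{equation}
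\label{induction}
X\cdot X\equiv u\pmod{\hbar^m},\qquad X\times X\equiv i\lambda X\pmod{\hbar^{m+1}} .
\end{equation}
This is true for $m=1$ with $X=Q(x)$ and $\lambda=\hbar$. Let $y$ be a triple of real functions in $\A_0$. By \eqref{rules} and the identity $(X\times Y+Y\times X)_k=\epsilon_{klp}[X_l,Y_p]$, adding $\hbar^mQ(y)$ to $X$ changes
\begin{align*}
X\cdot X\quad&\text{by}\quad 2\hbar^mQ(x\cdot y)&&\pmod{\hbar^{m+1}},\\
X\times X-i\lambda X\quad&\text{by}\quad i\hbar^{m+1}Q(L\times y-y)&&\pmod{\hbar^{m+2}}.
\end{align*}
In particular, it preserves \eqref{induction}. I will make two such corrections.

\emph{The radial correction.} We have $X\cdot X-u\equiv\hbar^mQ(g)\pmod{\hbar^{m+1}}$ for some real $g\in\A_0$. Take $y=-\frac12gx$. Both relations now hold modulo $\hbar^{m+1}$, so if $m=n$, we are done.

\emph{The tangential correction.} If $m<n$, then $B:=X\times X$ satisfies
\[
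B\equiv i\lambda X+i\hbar^{m+1}Q(r)\pmod{\hbar^{m+2}}
\]
for some triple $r$ of real functions in $\A_0$. By the Leibniz rule,
\[
[X_k,X\cdot X]=\epsilon_{klp}(X_lB_p+B_pX_l).
\]
The left side vanishes modulo $\hbar^{m+2}$, because $X\cdot X\equiv u\pmod{\hbar^{m+1}}$. On the right side, the term $i\lambda X$ of $B$ cancels by antisymmetry, which leaves $2i\hbar^{m+1}Q((x\times r)_k)$ modulo $\hbar^{m+2}$. Therefore $x\times r=0$; that is, $r=\rho x$ with $\rho:=x\cdot r\in\A_0$.

Let $\bar\rho\in\R$ be the mean of $\rho$ over $S^2$. By \eqref{Poisson}, there is a real $f\in\A_0$ with $\Delta f=\rho-\bar\rho$. Take $y=x\times Lf$. Then $x\cdot y=0$, and
\[
(L\times y)_k=L_l(x_kL_lf)-L_l(x_lL_kf)=y_k-x_k\Delta f,
\]
because $L_lx_k=\epsilon_{kpl}x_p$ and $L_l(x_lh)=\frac12\{x\cdot x,h\}=0$ for any function $h$. So this correction preserves $X\cdot X$ modulo $\hbar^{m+1}$ and replaces $r$ with $\bar\rho x$. Adding $\bar\rho\hbar^{m+1}$ to $\lambda$ now gives \eqref{induction} for $m+1$.
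\end{proof}

\begin{thm}[Hawkins]
\label{Main}
There exists a Laurent polynomial $\vartheta\in\frac2\hbar+\co[\hbar]$ of degree at most $n-2$ such that
\begin{equation}
\label{integral}
\dist(\vartheta(\hbar),\Z)=o(\hbar^{n-2}) .
\end{equation}
It is unique up to adding an integer. No neighborhood of $0$ in $I$ is connected, and in particular $I$ is not connected.
\end{thm}
\begin{proof}
Take any $X$ and $\lambda$ as in Lemma~\ref{Coordinates}, and let $\vartheta$ be the Laurent expansion, through degree $n-2$, of
\begin{equation}
\label{Theta}
\Theta:=\tfrac2\lambda\sqrt{1+\tfrac14\lambda^2}.
\end{equation}
Represent each $X_k$ by the self-adjoint family \eqref{expansion} with no remainder. Then $\norm{X_3}\to\norm{x_3}=1$, and \eqref{fuzzy} gives
\[
X\times X-i\lambda X=o(\hbar^n),\qquad (X\cdot X)X_3-X_3=o(\hbar^n).
\]
So, for small $\hbar\neq0$, Lemma~\ref{Spin} applies in $A_\hbar$ with $J=X/\lambda$, $\kappa=\lambda^{-2}$, and $\delta=o(\hbar^{n-2})$. Since $\sqrt{1+4\kappa}=\abs\Theta$ and $\Theta-\vartheta=O(\hbar^{n-1})$, this proves \eqref{integral}.

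The difference of two solutions of \eqref{integral} is a polynomial $P$, of degree at most $n-2$, with $\dist(P(\hbar),\Z)=o(\hbar^{n-2})$. It follows that $P(0)\in\Z$, and then that $P(\hbar)-P(0)=o(\hbar^{n-2})$, so $P$ is constant.

Finally, write $\vartheta=\frac2\hbar+c+O(\hbar)$, where $c$ is real. By \eqref{integral}, $I$ omits the number $2/(N+\frac12-c)$ for every integer $N$ with $\abs N$ large enough. These numbers approach $0$ from both sides. A connected neighborhood of $0$ in $I$ would be an interval containing $0$ and some other point, so there is none.
\end{proof}

This completes the proof of the obstruction. Hawkins' statement has one more clause, which says that in the unital case $\vartheta$ is the Laurent polynomial given by his lift of the Bott projection. To check that the two constructions agree, let $\sigma$ be the triple of Pauli matrices, let $\eb:=\frac12(1+\sigma\cdot x)$, and let $\tr$ denote the sum of the diagonal entries of a matrix.

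\begin{prop}
\label{Bott}
Suppose that the quantization is unital, and let $\vartheta\in\frac2\hbar+\co[\hbar]$ have degree at most $n-2$. Then $\vartheta$ arises from some solution of \eqref{fuzzy}, as in the proof of Theorem~\ref{Main}, if and only if there is a continuous projection $e$ in $\Mat_2(A)$ over a neighborhood of $0$, with entries of the form \eqref{expansion}, such that
\[
e(0)=\eb\quad\text{and}\quad\tr e=1+\vartheta^{-1}+o(\hbar^n).
\]
\end{prop}
\begin{proof}
A self-adjoint element of $\Mat_2(\RR)$ with these last two properties has the form $e=\frac12(1+t+\sigma\cdot Y)$. Here $Y\equiv Q(x)\pmod\hbar$ is self-adjoint, and $t\equiv\vartheta^{-1}\pmod{\hbar^{n+1}}$ is a real polynomial. Since $(\sigma\cdot Y)^2=Y\cdot Y+i\sigma\cdot(Y\times Y)$, the equation $e^2=e$ is equivalent to
\[
Y\cdot Y=1-t^2,\qquad Y\times Y=2itY .
\]
The invertible substitution $X=Y/\sqrt{1-t^2}$, $\lambda=2t/\sqrt{1-t^2}$ turns these relations into \eqref{fuzzy}, and turns \eqref{Theta} into $\Theta=t^{-1}=\vartheta+O(\hbar^{n-1})$.

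It remains to note that a projection in $\Mat_2(\RR)$ is represented by a true projection. It has a continuous, self-adjoint representative with $e^2-e=o(\hbar^n)$, and the spectral projection of this for $(\frac12,\infty)$ is continuous near $0$ and differs from it by $o(\hbar^n)$.
\end{proof}

The same computation recovers \cite[Thm.~6.3]{haw}, without using the classification of formal deformation quantizations. Suppose that $\A_0=\C^\infty(S^2)$ and that the quantization is of every finite order. Then \eqref{product} defines a formal product on $\C^\infty(S^2)[[\hbar]]$. As in \cite{haw}, let $\theta\in\hbar^{-1}H^2(S^2)[[\hbar]]$ be the characteristic class of an equivalent differential star product. The algebraic index theorem \cite{fed,n-t}, in the form recalled in \cite[\S3]{haw}, provides a $\co[[\hbar]]$-linear trace such that
\begin{equation}
\label{index}
\Tr u=\int_{S^2}\theta,\qquad \Tr(\tr e)=1+\int_{S^2}\theta ,
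\end{equation}
where $u$ is the unit and $e$ is any formal idempotent with $e\equiv\eb\pmod\hbar$.

\begin{thm}[Hawkins]
In this situation, for every $n\geq2$, the truncation of $\int_{S^2}\theta$ at degree $n-2$ satisfies \eqref{integral}.
\end{thm}
\begin{proof}
The induction in Lemma~\ref{Coordinates} now continues indefinitely. Its $m$-th step only changes terms of order at least $m$, so it gives formal power series $X$ and $\lambda$ satisfying \eqref{fuzzy}. The substitution in Proposition~\ref{Bott} makes these into an idempotent with $\tr e=(1+\Theta^{-1})u$. By \eqref{index}, $\Theta=\int_{S^2}\theta$, and the proof of Theorem~\ref{Main} applies to each truncation.
\end{proof}

\section{Remarks}
\label{Remarks}
For $n=2$, Theorem~\ref{Main} remains true without the hypothesis \eqref{Poisson}. In that case the hypothesis is used only once, to solve $\Delta f=\rho-\bar\rho$ at $m=1$. Given $\varepsilon>0$, choose instead a real polynomial $\rho'$ in the coordinates, with mean $\bar\rho$ and $\norm{\rho-\rho'}\leq\varepsilon$. Expanding in spherical harmonics shows that $\Delta f=\rho'-\bar\rho$ has a polynomial solution, and this lies in $\A_0$. The proof of Lemma~\ref{Coordinates} then ends with
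\[
X\cdot X=u,\qquad X\times X-i\lambda X=i\hbar^2Q((\rho-\rho')x),
\]
where $\lambda=\hbar+\bar\rho\hbar^2$ does not depend on $\varepsilon$. Lemma~\ref{Spin} applies with $\delta=\varepsilon+o(1)$, so $\limsup_{\hbar\to0}\dist(\vartheta(\hbar),\Z)\leq32\varepsilon$. Since $\varepsilon$ is arbitrary, \eqref{integral} follows. Thus $I$ is disconnected for every second order quantization whose classical algebra contains the coordinates.
\medskip

Lemma~\ref{Spin} also shows why the second order is the threshold for this argument. Passing from $X$ to $J=X/\lambda$ divides the error in the commutation relations by about $\hbar^2$, and the quaternion relations are useful exactly when the result is small. The continuous field plays almost no part: Theorem~\ref{Main} uses it only through the limit $\norm{Q_\hbar(f)}\to\norm f$.

\end{document}
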